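\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\Ro}{\overline{R}}

\begin{document}

\title{A short proof that ordered matchings can have\\ superpolynomial Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{ordered Ramsey number} $\Ro(\mathcal{G})$ of a graph $\mathcal{G}$ with linearly ordered vertices is the least $N$ such that an order-preserving monochromatic copy of $\mathcal{G}$ appears however the pairs from $\{1,\dots,N\}$ are colored red and blue.

Balko, Cibulka, Kr\'al, and Kyn\v{c}l constructed arbitrarily large ordered matchings $\mathcal{M}$ on $n$ vertices with $\Ro(\mathcal{M})\ge n^{\log n/(5\log\log n)}$. We give a short proof of their theorem, with $1/2-o(1)$ in place of $1/5$. The matching is given by a single formula, and one pigeonhole step, repeated, shows that a product coloring avoids it.

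By a separate argument, we also remove the factor $\log\log n$. This matches an upper bound of Conlon, Fox, Lee, and Sudakov up to the constant in the exponent.
\end{abstract}

\section{Introduction}

The Ramsey number of a matching is linear in its number of vertices. Balko, Cibulka, Kr\'al, and Kyn\v{c}l~\cite{bckk} and, independently, Conlon, Fox, Lee, and Sudakov~\cite{cfls} discovered that it can become superpolynomial once the order of the vertices is prescribed. The main goal of this note is a simpler proof of this fact. We fix the notation, state the results, and then compare our argument with the earlier ones.

We write $[n]=\{1,\dots,n\}$, and $\log$ stands for the binary logarithm.

\paragraph{Colorings.}
A \emph{coloring} of a graph makes each of its edges red or blue. The \emph{Ramsey number} $\R(K_r)$ is the least $m$ such that every coloring of $K_m$ has a monochromatic $K_r$. The only outside result needed in our proofs is the bound of Erd\H{o}s~\cite{erdos},
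\begin{equation}
\label{eq_erdos}
\R(K_r)>2^{r/2}\qquad\text{for every } r\ge 3.
\end{equation}
It holds because a random coloring of $K_m$ with $m\le 2^{r/2}$ has, in expectation, $\binom{m}{r}2^{1-\binom{r}{2}}\le 2^{1+r/2}/r!<1$ monochromatic copies of $K_r$.

\paragraph{Ordered graphs.}
An \emph{ordered graph} is a graph with a linear order on its vertices, and its copies must respect this order. An \emph{ordered matching} is an ordered graph with all degrees equal to~$1$. We denote the ordered complete graph on $N$ vertices by $\mathcal{K}_N$. A coloring of $\mathcal{K}_N$ \emph{avoids} $\mathcal{G}$ if it has no monochromatic copy of $\mathcal{G}$, and $\Ro(\mathcal{G})$ is the least $N$ for which no such coloring exists. Pairs and words are always ordered lexicographically.

\subsection{Our results}

The theorem that we reprove is the following.

\begin{theorem}[\cite{bckk}]
\label{thm_bckk}
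For infinitely many $n$, some ordered matching $\mathcal{M}$ on $n$ vertices satisfies
\[
\Ro(\mathcal{M})\ge n^{\frac{\log n}{5\log\log n}}.
\]
\end{theorem}

In Section~\ref{section_short} we prove it in a stronger form. That section contains the whole proof.

\begin{theorem}
\label{thm_short}
For every sufficiently large even $n$, some ordered matching $\mathcal{M}$ on $n$ vertices satisfies
\[
\Ro(\mathcal{M})\ge n^{\left(\frac12-o(1)\right)\frac{\log n}{\log\log n}}.
\]
\end{theorem}

Conlon et al.~\cite{cfls} showed that $\Ro(\mathcal{M})\le n^{\lceil\log n\rceil}$ for all ordered matchings on $n$ vertices and asked to close the gap between the two bounds; see also~\cite[Problem~1]{survey}. In Section~\ref{section_tight} we use a different coloring to close it up to the constant in the exponent. This is a supplement, and the proof of Theorems~\ref{thm_bckk} and~\ref{thm_short} does not depend on it.

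\begin{theorem}
\label{thm_tight}
For every sufficiently large even $n$, some ordered matching $\mathcal{M}$ on $n$ vertices satisfies
\[
\Ro(\mathcal{M})\ge n^{(\log n)/1300}.
\]
\end{theorem}

\paragraph{Earlier proofs.}
The proofs known to us all use a lexicographic product of Ramsey colorings, a device going back to Abbott~\cite{abbott}. Balko et al.~\cite{bckk} build their matching recursively. They split the vertices of $\mathcal{K}_r$ to form a matching, superimpose many shifted copies of it, and insert the matching from the previous stage into each of $r-1$ gaps. The verification then treats the shifted copies and the inserted matchings in two separate cases.

Conlon et al.~\cite{cfls} use a random matching, in which every two long intervals are adjacent, and obtain the constant $1/20$. Bourneuf, Cocquet, Tang, and Thomass\'e~\cite[Lemma~25]{bctt} and Li~\cite{li} give short arguments of the same type in terms of complete interval minors, Li for any number of colors. These also yield constants below $1/5$. One source of the loss is that a matching needs about $t^2$ vertices to make $t$ intervals pairwise adjacent.

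From~\cite{bckk} we keep the product coloring, the splitting of vertices, and the idea that one of many shifted cliques misses all block boundaries. The new ingredient is the graph that we split: two integers are adjacent if their distance has a single nonzero digit in base~$r$. This graph has polylogarithmic degrees, so splitting it costs almost nothing. It is also invariant under translations, so the structure needed at the next stage is already present between any two vertices of a shifted clique. Hence nothing has to be inserted, and the recursive construction, the case distinction, and the recurrence for the number of vertices all disappear. Sparse graphs with edges at all scales were also used against lexicographic products by Fox, He, and Wigderson~\cite{fhw}, in the setting of tournaments.

\section{Lower bound for matchings}
\label{section_short}

Theorem~\ref{thm_short} follows from the next statement by a choice of parameters.

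\begin{proposition}
\label{prop_main}
Let $r\ge 2$ and $k\ge 1$ be integers with $\R(K_r)>r^k$. Then there is an ordered matching $\mathcal{M}$ with at most $2kr^{k+2}$ vertices such that $\Ro(\mathcal{M})>r^{k(k+1)/2}$.
\end{proposition}

\begin{proof}
\emph{The matching.} The vertices of $\mathcal{M}$ are the pairs
\[
(x,y)\in[r^{k+1}]^2\quad\text{with}\quad |x-y|\in\{ar^j : a\in[r-1],\ j\in[k]\},
\]
and $(x,y)$ is matched to $(y,x)$. The pairs with first coordinate $x$ form \emph{row~$x$}. The rows are consecutive nonempty intervals with at most $2kr$ vertices each.

\smallskip
\emph{The coloring.} Fix a coloring $\chi$ of the complete graph on $[r^k]$ with no monochromatic~$K_r$. Consider the $r^{k(k+1)/2}$ words $w=w_kw_{k-1}\dots w_1$ with $w_j\in[r^j]$. If two words $u$ and $v$ first differ in the letters $u_j\ne v_j$, we give the edge $uv$ the color $\chi(u_jv_j)$.

\smallskip
\emph{The coloring avoids the matching.} Suppose that there is a monochromatic copy of $\mathcal{M}$, and regard its vertices as words. We show for $j=k,k-1,\dots,0$ that
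\begin{equation}
\label{eq_invariant}
\text{in some $r^{j+1}$ consecutive rows, all words have the same prefix $w_k\dots w_{j+1}$.}
\end{equation}
This is trivial for $j=k$, where the prefix is empty. For $j=0$ it is a contradiction, as different rows contain different words.

Take $r^{j+1}$ rows as in~\eqref{eq_invariant}, where $j\ge 1$, and let $d=r^j$. Along these $rd$ rows, the letter $w_j$ is nondecreasing and has at most $d$ values, so it is constant on each row with at most $d-1$ exceptions. Some residue class modulo $d$ contains no exception. It consists of $r$ rows $x,x+d,\dots,x+(r-1)d$, and every two of them are joined by an edge of $\mathcal{M}$. If $w_j$ took distinct values on these $r$ rows, the values would form a monochromatic $K_r$ in $\chi$. So $w_j$ has the same value on two of the rows, and hence also on all rows between them. These are more than $d=r^j$ consecutive rows, which gives~\eqref{eq_invariant} for $j-1$.
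\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_short}]
Let $r=r(k)=\lceil 4k\log k\rceil$, and choose the largest $k$ with $2kr^{k+2}\le n$. Since $\log r\sim\log k$, we have $\log n\sim k\log k$ and $\log\log n\sim\log k$ as $n\to\infty$. For large $k$ we have $r\le k^2$, and thus $r^k\le 2^{2k\log k}\le 2^{r/2}<\R(K_r)$ by~\eqref{eq_erdos}. We take the matching from Proposition~\ref{prop_main} and add disjoint edges on new vertices until it has $n$ vertices. The resulting matching $\mathcal{M}$ satisfies
\[
\log\Ro(\mathcal{M})>\frac{k(k+1)}{2}\log r\sim\frac{k^2\log k}{2}\sim\frac{\log^2 n}{2\log\log n}.\qedhere
\]
\end{proof}

Since $1/2>1/5$, this also completes the proof of Theorem~\ref{thm_bckk}.

\section{Removing the factor $\log\log n$}
\label{section_tight}

Here we prove Theorem~\ref{thm_tight}. The factor $\log\log n$ above is the logarithm of $r$, and $r$ must be large because every edge is colored at the first letter where its ends differ. We now postpone most of these decisions at random. Related ideas appear in the work of Fox~\cite{fox}, who selected random pairs of dyadic intervals at all scales to construct dense matrices with no large interval minor, and in the delayed decompositions used in~\cite{bctt}, where the decision is postponed by one level.

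A \emph{monochromatic $K_T$ interval minor} in a coloring of $\mathcal{K}_N$ consists of $T$ disjoint nonempty intervals and a color such that every two of the intervals are joined by an edge of this color.

\begin{proposition}
\label{prop_minor}
For every sufficiently large integer $k$, there is a coloring of some $\mathcal{K}_N$ with $N\ge 2^{4k^2-1}$ that has no monochromatic $K_T$ interval minor for $T=2^{36k}$.
\end{proposition}

Let $s=16^k$, so that $T=s^9$. We consider words of length at most $k$ over the alphabet $[s]$, and $|w|$ denotes the length of $w$. Prefixes of $w$ include the empty word and $w$ itself. In this section, a \emph{pair} is an unordered pair of distinct words of the same length.

We \emph{mark} every pair independently with probability $s^{-4}$, and each mark is independently red or blue with probability $1/2$. An edge between two words of length $k$ receives the color of the shortest marked pair of their prefixes; if there is no such pair, it is red. A pair $\{u,v\}$ is \emph{fresh} if no pair of proper prefixes of $u$ and $v$ is marked. Thus a fresh marked pair $\{u,v\}$ gives its color to all edges between extensions of $u$ and extensions of $v$.

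A word $w$ is \emph{dense} if, for some $i\ge 1$, there is a nonempty set $X$ of at most $s$ extensions of $w$ of length $|w|+i$ that contains at least $i|X|$ marked pairs. A word is \emph{good} if none of its prefixes is dense.

\begin{lemma}
\label{lemma_random}
With probability tending to $1$ as $k\to\infty$, both of the following hold.
\begin{enumerate}
\item[\rm (a)] At least half of the words of length $k$ are good.
\item[\rm (b)] Every set of $s^7$ words of the same length with at least $s^{12}$ fresh pairs contains a fresh pair marked red and a fresh pair marked blue.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a word $w$. For given $i$ and $x\le s$, there are at most $s^{ix}$ choices of a set $X$ of size $x$ as above, and at most $s^{2ix}$ choices of $ix$ pairs in $X$. Hence $w$ is dense with probability at most
\[
\sum_{i,x\ge 1}s^{ix}\cdot s^{2ix}\cdot s^{-4ix}=\sum_{i,x\ge1}s^{-ix}\le\frac{4}{s}.
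\]
A word of length $k$ therefore fails to be good with probability at most $4k/s$, and (a) follows from Markov's inequality.

For (b), fix a set of $s^7$ words of length $j$ and expose the marks on all pairs of shorter words. This determines which pairs in the set are fresh. If there are at least $s^{12}$ of them, then the probability that one of the two colors is missing among their marks is at most $2(1-s^{-4}/2)^{s^{12}}\le 2\exp(-s^8/2)$. The number of sets is at most $k\exp(s^7k\ln s)$, and $k\ln s=o(s)$. The union bound gives~(b).
\end{proof}

The next lemma is deterministic.

\begin{lemma}
\label{lemma_fresh}
Every set $Q$ of $s$ good words of the same length contains a fresh pair.
\end{lemma}

\begin{proof}
Suppose not, and let $j$ be the length of the words in $Q$. For a prefix $w$ of a word in $Q$, let $q(w)$ be the number of words in $Q$ that extend $w$. We prove by induction on $h=j-|w|$ that $q(w)\le 8^h$. For the empty word this gives $s\le 8^k$, a contradiction.

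The case $h=0$ is trivial, so let $h\ge1$. For $i\in[h]$, let $X_i$ be the set of words of length $|w|+i$ that extend $w$ and are prefixes of words in $Q$. We have $|X_i|\le s$ and $w$ is not dense. Hence every nonempty subset of $X_i$ has a word lying in fewer than $2i$ marked pairs of this subset. Deleting such words one at a time and using the induction hypothesis, we obtain
\[
\sum_{\{u,v\}\subseteq X_i\text{ marked}}q(u)q(v)\le\sum_{u\in X_i}q(u)\cdot 2i\cdot 8^{h-i}=2i\cdot 8^{h-i}q(w).
\]
Any two words of $Q$ that extend $w$ have a marked pair of prefixes. These two prefixes are distinct, so they are longer than $w$ and lie in some $X_i$. Therefore
\[
\binom{q(w)}{2}\le q(w)\,8^h\sum_{i\ge1}\frac{2i}{8^i}=\frac{16}{49}\,8^hq(w),
\]
and $q(w)\le 1+\frac{32}{49}8^h\le 8^h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_minor}]
Fix marks satisfying Lemma~\ref{lemma_random} and restrict the coloring to the good words of length $k$. There are at least $s^k/2=2^{4k^2-1}$ of them.

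Consider any $s^9$ disjoint nonempty intervals, and assign to each of them the longest common prefix of its words. A word of length $k$ is assigned to at most one interval. A shorter word $w$ is assigned to at most $s-1$ intervals, since the letter following $w$ is nondecreasing along the extensions of $w$ and increases within each such interval. So at least $s^8$ distinct words are assigned, and all of them are good. As $s\ge k+1$, we can choose a set $S$ of $t=s^7$ assigned words of the same length.

By Lemma~\ref{lemma_fresh} and double counting, the number of fresh pairs in $S$ is at least
\[
\binom{t}{s}\Big/\binom{t-2}{s-2}=\frac{t(t-1)}{s(s-1)}\ge\frac{t^2}{s^2}=s^{12}.
\]
By Lemma~\ref{lemma_random}(b), one of these pairs is marked red and another one blue. Thus some two of the intervals are joined only by red edges, and some two only by blue edges. The intervals do not form a monochromatic interval minor in either color.
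\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_tight}]
Let $k=\lfloor(\log n)/72\rfloor$ and $T=2^{36k}$. Take the pairs $(x,y)\in[T]^2$ with $x\ne y$ and match $(x,y)$ to $(y,x)$. This matching has fewer than $T^2\le n$ vertices, and we extend it to a matching $\mathcal{M}$ on $n$ vertices. Every two of its $T$ rows are joined by an edge, so a monochromatic copy of $\mathcal{M}$ would give a monochromatic $K_T$ interval minor. By Proposition~\ref{prop_minor},
\[
\log\Ro(\mathcal{M})>4k^2-1\sim\frac{\log^2 n}{1296}.\qedhere
\]
\end{proof}

\section{Open problems}

Let $f(n)$ be the largest ordered Ramsey number of an ordered matching on $n$ vertices, for $n$ even. Theorem~\ref{thm_tight} and the upper bound from~\cite{cfls} give $f(n)=n^{\Theta(\log n)}$. We have not tried to optimize the constant in Theorem~\ref{thm_tight}.

\begin{problem}
Does $\log f(n)/\log^2 n$ converge, and if so, to what limit?
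\end{problem}

For a fixed number $q\ge 3$ of colors, Li~\cite{li} proved the lower bound $2^{\Omega(\log^q n/(\log\log n)^{q-1})}$, while the upper bound is $2^{O(\log^q n)}$~\cite{cfls}.

\begin{problem}
For every fixed $q\ge3$, are there ordered matchings on $n$ vertices whose $q$-color ordered Ramsey number is $2^{\Omega(\log^q n)}$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{abbott}
H.~L. Abbott, Lower bounds for some Ramsey numbers, \emph{Discrete Math.} 2 (1972), 289--293.

\bibitem{survey}
M.~Balko, A survey on ordered Ramsey numbers, arXiv:2502.02155, 2025.

\bibitem{bckk}
M.~Balko, J.~Cibulka, K.~Kr\'al, and J.~Kyn\v{c}l, Ramsey numbers of ordered graphs, \emph{Electron. J. Combin.} 27(1) (2020), P1.16; arXiv:1310.7208.

\bibitem{bctt}
R.~Bourneuf, J.~Cocquet, C.~Tang, and S.~Thomass\'e, A polynomial-time approximation algorithm for complete interval minors, \emph{APPROX/RANDOM 2025}, LIPIcs 353, 15:1--15:23; arXiv:2505.05997.

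\bibitem{cfls}
D.~Conlon, J.~Fox, C.~Lee, and B.~Sudakov, Ordered Ramsey numbers, \emph{J. Combin. Theory Ser.~B} 122 (2017), 353--383.

\bibitem{erdos}
P.~Erd\H{o}s, Some remarks on the theory of graphs, \emph{Bull. Amer. Math. Soc.} 53 (1947), 292--294.

\bibitem{fox}
J.~Fox, Stanley--Wilf limits are typically exponential, arXiv:1310.8378, 2013.

\bibitem{fhw}
J.~Fox, X.~He, and Y.~Wigderson, Ramsey numbers of sparse digraphs, \emph{Israel J. Math.} 263 (2024), 1--48.

\bibitem{li}
X.~Li, Multicolor Ramsey numbers of ordered matchings, arXiv:2609.08157, 2026.

\end{thebibliography}

\end{document}
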